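\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{An Elementary Proof of the Continuum Limit for the\\ 2D Fractional Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi and Aceves that solutions of the fractional nonlinear Schr\"odinger equation on $h\Z^2$, with data in the energy space, converge in $L^2(\R^2)$ to the continuum solution at the rate $h^{\frac{\alpha}{2+\alpha}}$. The degeneracy of the lattice dispersion relation is controlled by the strict convexity of a function of one variable, and all frequency scales are treated at once by compactness. The only result quoted on oscillatory integrals is the one-dimensional van der Corput lemma. The full range of parameters is covered, and the assumption that the nonlinearity is at least cubic is not needed.
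\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q55, 35R11, 37K60, 42B20

\section{Introduction.}

Lattice equations with long-range coupling arise both as numerical schemes for non-local partial differential equations and as models of media that are discrete to begin with. In either role, one wants to know how far the lattice dynamics is from the continuum dynamics when the spacing is small. For smooth solutions, a Taylor expansion of the scheme gives the answer. For the fractional nonlinear Schr\"odinger equation (FNLSE) in the plane, however, a state of finite energy need not be bounded. The nonlinearity is then controlled through dispersion, which is weaker on a lattice than in the continuum.

Choi and Aceves \cite{CA} overcame this difficulty by a detailed study of degenerate oscillatory integrals. The purpose of this paper is to derive their convergence theorem from a few elementary observations.

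\section{Statement of the problem.}\label{problem}

Let $F(z)=\mu|z|^{p-1}z$, where $p>1$ and $\mu=\pm1$. For $0<h\leq1$, we compare the solution of
\begin{equation}\label{discrete}
i\dot u_h=(-\Delta_h)^{\frac\alpha2}u_h+F(u_h),\qquad u_h(0)=d_hu_0,
\end{equation}
on $h\Z^2$ with the solution of
\begin{equation}\label{continuum}
i\partial_tu=(-\Delta)^{\frac\alpha2}u+F(u),\qquad u(0)=u_0\in H^{\frac\alpha2}(\R^2).
\end{equation}
Here
\begin{equation}\label{laplacian}
\Delta_hf(x)=h^{-2}\sum_{j=1}^2\big(f(x+he_j)+f(x-he_j)-2f(x)\big),
\end{equation}
and its powers are defined by the spectral theorem. For $x'\in h\Z^2$ and $x\in x'+[0,h)^2$, the discretization and the interpolation are
\begin{equation*}
d_hf(x')=h^{-2}\int_{x'+[0,h)^2}f,\qquad
p_hf(x)=f(x')+\sum_{j=1}^2\frac{f(x'+he_j)-f(x')}{h}(x_j-x_j').
\end{equation*}
The main result of Choi and Aceves \cite[Theorem 3.1]{CA} says that if $p\geq3$ and
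\begin{equation}\label{range}
\max\Big(\frac87,\frac{2(p-1)}{p+1}\Big)<\alpha<2,
\end{equation}
then there are $T,C_1,C_2>0$, depending on $\|u_0\|_{H^{\alpha/2}}$ but not on $h$, such that
\begin{equation}\label{CAestimate}
\|p_hu_h(t)-u(t)\|_{L^2(\R^2)}\leq C_1h^{\frac\alpha{2+\alpha}}\big(\|u_0\|_{H^{\alpha/2}}+\|u_0\|_{H^{\alpha/2}}^p\big)e^{C_2t},\qquad 0\leq t\leq T.
\end{equation}

In one dimension, weak convergence for long-range lattices is due to Kirkpatrick, Lenzmann and Staffilani \cite{KLS}. Hong and Yang \cite{HY1,HY2} obtained strong convergence by bounding $u_h$ in $L^q_tL^\infty_x$ uniformly in $h$ and then comparing Duhamel formulas. That plan is followed in \cite{CA}, and also here. Its hard step in two dimensions is a uniform $|t|^{-3/4}$ decay estimate for the linear flow. The same exponent was found for the discrete Klein--Gordon equation by Borovyk and Goldberg \cite{BG}; see also Cuenin and Ikromov \cite{CI}.

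The proof of the decay estimate in \cite{CA} has two parts. At high frequencies, the curves on which the Hessian degenerates are determined, the Newton polyhedra along them are computed, and a stability theorem of Ikromov and M\"uller \cite{IM} is applied. The infinitely many low frequency scales are handled by a separate asymptotic analysis in polar coordinates. The theorem then follows with the help of the Keel--Tao theorem \cite{KT}, the Littlewood--Paley and Sobolev inequalities on the lattice, and estimates for the commutators of $p_h$ with the linear flow and with $F$. Later work on the three-dimensional problem \cite{W} and on the fourth-order equation \cite{CH} keeps this structure.

We replace these ingredients by three observations.
\begin{enumerate}
\item Away from one level set of the dispersion relation, the critical points satisfy a scalar equation $\Psi(y)=4$ with $\Psi''>0$. This bounds their multiplicity, so the degenerate ones never have to be located. The remaining level set takes a few lines.
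\item After rescaling, the mesh size $h$ and the frequency $N$ enter the phase only through $\delta=hN\in[0,1]$, and they do so smoothly up to $\delta=0$. Thus $\delta$ is one more compact parameter, and low frequencies need no separate analysis.
\item If lattice functions are regarded as step functions, then \eqref{discrete} holds exactly on $\R^2$. No commutators arise, and $p_h$ is needed only in the last line of the proof.
\end{enumerate}
The closest precedent we know for the first observation is in \cite{W}, where a different scalar equation is used to bound the number of critical points, while their degeneracy is treated by Newton polyhedra. Piecewise constant extension is a classical device in the theory of finite differences.

Section \ref{results} fixes the notation and states the theorem and the decay estimate. Section \ref{limit} deduces the theorem from the decay estimate, which is proved in Section \ref{decayproof}. Section \ref{conclusion} contains closing comments.

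\section{Main results.}\label{results}

We identify a function on $h\Z^2$ with its extension to $\R^2$ that is constant on each cell $x'+[0,h)^2$. The square-summable lattice functions then form a closed subspace $L^2_h$ of $L^2(\R^2)$, and $d_h$ is the orthogonal projection onto it. We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$. Constants implied by $\lesssim$ never depend on $h$ or on the data.

Formula \eqref{laplacian} defines a bounded self-adjoint operator on all of $L^2(\R^2)$. It preserves $L^2_h$. Hence every continuous function of it commutes with $d_h$, and restricts on $L^2_h$ to the same function of the lattice Laplacian. We include the continuum as the case $h=0$ by setting $\Delta_0=\Delta$. The symbol of $-\Delta_h$ is
\begin{equation*}
\lambda_h(\xi)=\frac{2}{h^2}\big(2-\cos h\xi_1-\cos h\xi_2\big),\qquad\lambda_0(\xi)=|\xi|^2.
\end{equation*}
By the Taylor expansion of the cosine, $\lambda_h(\xi)$ is a smooth function of $(\xi,h)\in\R^2\times\R$, and
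\begin{equation}\label{symbol}
0\leq|\xi|^2-\lambda_h(\xi)\leq h^2|\xi|^4,\qquad\xi\in\R^2.
\end{equation}
Put $w_h=\lambda_h^{\alpha/2}$ and $U_h(t)=e^{-it(-\Delta_h)^{\alpha/2}}$. The energy spaces are $X_0=H^{\frac\alpha2}(\R^2)$ and $X_h=L^2_h$ for $h>0$, with
\begin{equation*}
\|f\|_{X_h}^2=\|f\|_2^2+\|(-\Delta_h)^{\frac\alpha4}f\|_2^2,\qquad0\leq h\leq1.
\end{equation*}
The group $U_h(t)$ is unitary on $L^2(\R^2)$ and on $X_h$, and the norm of $X_0$ is equivalent to the usual one. Solutions are understood in the sense of Duhamel's formula.

For $\alpha<2$, condition \eqref{range} says exactly that there is an exponent $q$ with
\begin{equation}\label{q}
\max\Big(\frac83,\,p-1\Big)<q<\frac{2\alpha}{2-\alpha}.
\end{equation}

\begin{theorem}\label{main}
Let $p>1$, and let $\alpha,q$ satisfy \eqref{range} and \eqref{q}. There are $c,C>0$, depending only on $\alpha,p,q$, with the following property. Let $0\neq u_0\in H^{\frac\alpha2}(\R^2)$ and $0<h\leq1$, and set
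\begin{equation}\label{time}
R=\|u_0\|_{X_0},\qquad T=cR^{-\left(\frac1{p-1}-\frac1q\right)^{-1}}.
\end{equation}
Then \eqref{discrete} has a unique solution $u_h\in C([0,T];L^2_h)$, and \eqref{continuum} has a unique solution $u\in C([0,T];H^{\frac\alpha2})$ with $\int_0^T\|u\|_\infty^{p-1}dt<\infty$. They satisfy
\begin{equation}\label{error}
\|p_hu_h(t)-u(t)\|_2\leq CR\Big(h^{\frac\alpha2}+t^{\frac\alpha{4+2\alpha}}\,h^{\frac\alpha{2+\alpha}}\Big),\qquad0\leq t\leq T.
\end{equation}
\end{theorem}

\begin{remark}
The right side of \eqref{error} is at most $2CRh^{\frac\alpha{2+\alpha}}e^t$, so \eqref{CAestimate} follows. The time \eqref{time} has the same form as in \cite[Section 4]{CA}. The continuum solution used there is the one constructed by Hong and Sire. It belongs to $L^{p-1}_tL^\infty_x$ by \cite[Section 3.1]{HS}, and therefore coincides with $u$.
\end{remark}

The theorem rests on the following form of the decay estimate \cite[Corollary 3.1]{CA}.

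\begin{proposition}\label{decay}
Let $1<\alpha<2$ and $\eta\in C_c^\infty(\{0<|\xi|<2\pi\})$. There is a constant $C(\alpha,\eta)$ such that
\begin{equation*}
\Big|\int_{\R^2}e^{i(x\cdot\xi-\tau w_\delta(\xi))}\eta(\xi)\,d\xi\Big|\leq C(\alpha,\eta)(1+|\tau|)^{-\frac34}
\end{equation*}
for all $x\in\R^2$, $\tau\in\R$ and $0\leq\delta\leq1$.
\end{proposition}

\section{Continuum limit.}\label{limit}

In this section $\alpha,p,q$ are as in Theorem \ref{main}, and $\kappa=\frac\alpha{4+2\alpha}$. By the mean value theorem,
\begin{equation}\label{lipschitz}
|F(z)-F(z')|\leq p\max(|z|,|z'|)^{p-1}|z-z'|,\qquad z,z'\in\mathbb{C}.
\end{equation}

\begin{lemma}\label{basic}
The following estimates hold for $0<h\leq1$, and the last one also holds for $h=0$.
\begin{enumerate}
\item[(i)] $\|d_hf\|_{X_h}\leq\|f\|_{X_0}$ and $\|d_hf-f\|_2\lesssim h^{\frac\alpha2}\|f\|_{X_0}$ for $f\in X_0$.
\item[(ii)] $\|p_hf-f\|_2\lesssim h^{\frac\alpha2}\|f\|_{X_h}$ for $f\in X_h$.
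\item[(iii)] $\|U_h(t)f-U_0(t)f\|_2\leq2(|t|h^2)^\kappa\|f\|_{X_0}$ for $f\in X_0$.
\item[(iv)] $\|F(f)\|_{X_h}\leq p\|f\|_\infty^{p-1}\|f\|_{X_h}$ for $f\in X_h\cap L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projection $d_h$ commutes with $(-\Delta_h)^{\frac\alpha4}$, and $w_h\leq w_0$. This gives the first bound. For the second, integrate in $x$ the Cauchy--Schwarz inequality
\begin{equation*}
|d_hf(x)-f(x)|^2\leq h^{-2}\int_{[-h,h]^2}|f(x+y)-f(x)|^2dy,
\end{equation*}
and use $\|f(\cdot+y)-f\|_2\leq2|y|^{\frac\alpha2}\|f\|_{X_0}$, which follows from Plancherel's theorem.

(ii) Pointwise, $|p_hf-f|\leq\sum_j|f(\cdot+he_j)-f|$. Hence $\|p_hf-f\|_2^2\leq2\langle-h^2\Delta_hf,f\rangle$. Since $0\leq h^2\lambda_h\leq8$, we have $h^2\lambda_h\lesssim(h^2\lambda_h)^{\frac\alpha2}=h^\alpha w_h$, and the bound follows.

(iii) For $\xi\neq0$, put $\rho=\lambda_h(\xi)/|\xi|^2\in[0,1]$. By \eqref{symbol},
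\begin{equation*}
0\leq w_0-w_h=|\xi|^\alpha(1-\rho^{\frac\alpha2})\leq|\xi|^\alpha(1-\rho)\leq h^2|\xi|^{2+\alpha}.
\end{equation*}
Therefore $|e^{-itw_h}-e^{-itw_0}|\leq2|t(w_0-w_h)|^\kappa\leq2(|t|h^2)^\kappa|\xi|^{\frac\alpha2}$, and Plancherel's theorem applies.

(iv) For $r>0$, the operator $e^{r\Delta_h}$ is convolution with an even probability measure $\nu_r$. For $h=0$ this is a Gaussian. For $h>0$, write $\Delta_h=4h^{-2}(M-1)$, where $M$ averages over the four neighbors, and expand $e^{4rh^{-2}M}$ in its power series. The classical subordination formula $\lambda^{\frac\alpha2}=c_\alpha\int_0^\infty(1-e^{-r\lambda})r^{-1-\frac\alpha2}dr$, with $c_\alpha>0$, gives
\begin{equation*}
\|(-\Delta_h)^{\frac\alpha4}f\|_2^2=\frac{c_\alpha}2\int_0^\infty\!\int_{\R^2}\|f(\cdot+y)-f\|_2^2\,d\nu_r(y)\,\frac{dr}{r^{1+\frac\alpha2}}.
\end{equation*}
Apply this identity to $F(f)$ and use \eqref{lipschitz}.
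\end{proof}

The next lemma is the standard $TT^*$ argument (see, for example, \cite{KT}). Because the inequalities in \eqref{q} are strict, Young's inequality and the triangle inequality suffice.

\begin{lemma}\label{strichartz}
For $0\leq h\leq1$ and $f\in X_h$, we have $\|U_h(t)f\|_{L^q_t(\R;L^\infty_x)}\lesssim\|f\|_{X_h}$.
\end{lemma}

\begin{proof}
Let $\Omega_N=\{\frac52N<|\xi|\leq5N\}$, and fix a real $\chi\in C_c^\infty(\{0<|\xi|<2\pi\})$ equal to $1$ on $\Omega_1$. For $N>0$ with $hN\leq1$, define
\begin{equation*}
\mathcal T_Ng(x,t)=\int_{\R^2}e^{i(x\cdot\xi-tw_h(\xi))}\chi(\xi/N)g(\xi)\,d\xi,\qquad(x,t)\in\R^2\times\R.
\end{equation*}
Since $w_h(N\xi)=N^\alpha w_{hN}(\xi)$, the operator $\mathcal T_N\mathcal T_N^*$ is convolution in space and time with
\begin{equation*}
K_N(x,t)=N^2\int_{\R^2}e^{i(Nx\cdot\xi-N^\alpha tw_{hN}(\xi))}\chi(\xi)^2d\xi.
\end{equation*}
By Proposition \ref{decay}, $|K_N|\lesssim N^2(1+N^\alpha|t|)^{-\frac34}$. As $q>\frac83$, it follows that $\|K_N\|_{L^{q/2}_tL^\infty_x}\lesssim N^{2-\frac{2\alpha}q}$. By Young's inequality, this bounds the norm of $\mathcal T_N\mathcal T_N^*$ from $L^{q'}_tL^1_x$ to $L^q_tL^\infty_x$. Hence
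\begin{equation}\label{piece}
\|\mathcal T_Ng\|_{L^q_tL^\infty_x}\lesssim N^{1-\frac\alpha q}\|g\|_2.
\end{equation}

If $h=0$, let $g(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and let $N$ run over $2^\Z$. If $h>0$, let $g(\xi)=h^2\sum_{x\in h\Z^2}f(x)e^{-ix\cdot\xi}$ on the square $[-\frac\pi h,\frac\pi h]^2$, let $g=0$ elsewhere, and let $N$ run over $\{2^{-k}h^{-1}:k\geq0\}$. Since $\sqrt2\pi<5$, the annuli $\Omega_N$ cover this square apart from the origin. In both cases Fourier inversion gives
\begin{equation*}
U_h(t)f(x)=(2\pi)^{-2}\sum_N\mathcal T_N(1_{\Omega_N}g)(x,t),
\end{equation*}
in $L^2(\R^2)$ if $h=0$ and at every lattice point if $h>0$. Each summand is continuous in $x$. On the support of $g$ we have $\lambda_h(\xi)\geq\frac4{\pi^2}|\xi|^2$, so $\|1_{\Omega_N}g\|_2\lesssim(1+N)^{-\frac\alpha2}\|f\|_{X_h}$ by Plancherel's theorem. Thus \eqref{piece} yields
\begin{equation*}
\|U_h(t)f\|_{L^q_tL^\infty_x}\lesssim\sum_NN^{1-\frac\alpha q}(1+N)^{-\frac\alpha2}\|f\|_{X_h}\lesssim\|f\|_{X_h},
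\end{equation*}
because $0<1-\frac\alpha q<\frac\alpha2$ by \eqref{q}.
\end{proof}

Both equations can now be solved at once. As in \cite{Kato,HS}, we contract in a weaker metric than the one that defines the ball.

\begin{lemma}\label{local}
Let $R>0$, $0\leq h\leq1$, and $f\in X_h$ with $\|f\|_{X_h}\leq R$. Let $T$ be related to $R$ as in \eqref{time}, with $c=c(\alpha,p,q)$ small enough. Then the equation
\begin{equation}\label{duhamel}
v(t)=U_h(t)f-i\int_0^tU_h(t-s)F(v(s))\,ds
\end{equation}
has a solution $v\in C([0,T];X_h)$ such that
\begin{equation}\label{bounds}
\sup_{[0,T]}\|v\|_{X_h}\lesssim R,\qquad p\int_0^T\|v\|_\infty^{p-1}dt\leq\frac14,\qquad\int_0^T\|F(v)\|_{X_h}dt\leq R.
\end{equation}
It is the only solution in $C([0,T];L^2)$ with $\int_0^T\|v\|_\infty^{p-1}dt<\infty$.
\end{lemma}

\begin{proof}
Put $\|v\|_Y=\sup_{[0,T]}\|v\|_{X_h}+\|v\|_{L^q([0,T];L^\infty)}$. By Lemma \ref{strichartz}, there is $C_0\geq1$, independent of $h$ and $T$, such that $\|U_h(\cdot)g\|_Y\leq C_0\|g\|_{X_h}$ for all $g\in X_h$. Let $\mathcal B$ consist of the $X_h$-valued $v\in C([0,T];L^2)$ with $\|v\|_Y\leq2C_0R$. By Fatou's lemma, $\mathcal B$ is closed in $C([0,T];L^2)$. For $v\in\mathcal B$ and small $c$, H\"older's inequality gives
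\begin{equation*}
p\int_0^T\|v\|_\infty^{p-1}dt\leq pT^{1-\frac{p-1}q}(2C_0R)^{p-1}\leq\frac1{4C_0}.
\end{equation*}
Together with Lemma \ref{basic}(iv), this shows that every $v\in\mathcal B$ satisfies \eqref{bounds}. The right side of \eqref{duhamel} therefore lies in $C([0,T];X_h)$, and by Minkowski's inequality its $Y$-norm is at most $C_0(R+R)$. So it defines a map from $\mathcal B$ to itself. For $v,\tilde v\in\mathcal B$ and $t\leq T$, \eqref{lipschitz} and \eqref{bounds} give
\begin{equation}\label{contraction}
\int_0^t\|F(v)-F(\tilde v)\|_2\,ds\leq p\int_0^t\big(\|v\|_\infty^{p-1}+\|\tilde v\|_\infty^{p-1}\big)\|v-\tilde v\|_2\,ds\leq\frac12\sup_{[0,t]}\|v-\tilde v\|_2.
\end{equation}
Hence the map is a contraction. Uniqueness follows from Gronwall's lemma and the first inequality in \eqref{contraction}, which does not require $v,\tilde v\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
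By Lemma \ref{basic}(i), $\|d_hu_0\|_{X_h}\leq R$. Lemma \ref{local} thus provides $u$ and $u_h$ on $[0,T]$. It also gives the uniqueness statements, since $L^2_h$ embeds in $L^\infty$. Subtracting the two Duhamel formulas in $L^2(\R^2)$, we find
\begin{equation*}
\begin{split}
u_h(t)-u(t)={}&U_h(t)(d_hu_0-u_0)+(U_h-U_0)(t)u_0-i\int_0^t(U_h-U_0)(t-s)F(u(s))\,ds\\
&-i\int_0^tU_h(t-s)\big(F(u_h(s))-F(u(s))\big)\,ds.
\end{split}
\end{equation*}
By Lemma \ref{basic}(i), (iii) and \eqref{bounds}, the first three terms have $L^2$ norm $\lesssim R(h^{\frac\alpha2}+(th^2)^\kappa)$. Inequality \eqref{contraction} uses only the middle bound in \eqref{bounds}, so it applies to the pair $u_h,u$. The last term therefore has norm at most $\frac12\sup_{[0,t]}\|u_h-u\|_2$. Taking the supremum in time and absorbing this term, we get
\begin{equation*}
\sup_{[0,t]}\|u_h-u\|_2\lesssim R\big(h^{\frac\alpha2}+(th^2)^\kappa\big).
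\end{equation*}
Finally, $\|p_hu_h(t)-u_h(t)\|_2\lesssim Rh^{\frac\alpha2}$ by Lemma \ref{basic}(ii) and \eqref{bounds}. This proves \eqref{error}.
\end{proof}

\section{Proof of Proposition \ref{decay}.}\label{decayproof}

Call a smooth real function $w$ \emph{tame} at $\xi_0\in\R^2$ if
\begin{enumerate}
\item[(a)] the Hessian $D^2w(\xi_0)$ is not the zero matrix, and
\item[(b)] no smooth curve $\gamma$ with $\gamma(0)=\xi_0$ and $\gamma'(0)\neq0$ satisfies $\nabla w(\gamma(r))=\nabla w(\xi_0)+O(r^4)$ as $r\to0$.
\end{enumerate}
This is a way of saying, without choosing coordinates, that the singularity is no worse than a cusp. Tameness is preserved by dilating the variable, multiplying $w$ by a non-zero constant, and adding a linear function.

\begin{lemma}\label{tame}
Let $1<\alpha<2$ and $0\leq\delta\leq1$. Then $w_\delta$ is tame at every $\xi_0$ with $0<|\xi_0|<2\pi$.
\end{lemma}

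\begin{proof}
The Hessian of $w_0=|\xi|^\alpha$ has eigenvalues $\alpha|\xi|^{\alpha-2}$ and $\alpha(\alpha-1)|\xi|^{\alpha-2}$. It is invertible, which implies (a) and (b). For $\delta>0$, by scaling it suffices to show that
\begin{equation*}
w=E^{\frac\alpha2},\qquad E=2-\cos\xi_1-\cos\xi_2,
\end{equation*}
is tame wherever $E>0$. Put $\theta=2-\alpha>0$, so that $\partial_jw=\frac\alpha2E^{-\frac\theta2}\sin\xi_j$. If $\sin\xi_1\sin\xi_2\neq0$, then $\partial_1\partial_2w\neq0$. If $\sin\xi_j=0$, then $\partial_j^2w=\pm\frac\alpha2E^{-\frac\theta2}\neq0$. This proves (a).

Suppose that a curve $\gamma=(\gamma_1,\gamma_2)$ violates (b). We regard all quantities as functions of $r$ along $\gamma$, and write $\equiv$ for equality up to $O(r^4)$. There are real constants $b_1,b_2$ such that
\begin{equation}\label{critical}
\sin\gamma_j\equiv b_jE^{\frac\theta2},\qquad j=1,2.
\end{equation}
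Set
\begin{equation*}
P=\cos\gamma_1+\cos\gamma_2=2-E,\qquad Q=\cos\gamma_1-\cos\gamma_2.
\end{equation*}
Squaring \eqref{critical} gives $\cos^2\gamma_j\equiv1-b_j^2E^\theta$. Subtracting and adding these two relations, we obtain
\begin{equation}\label{PQ}
PQ\equiv BE^\theta,\qquad P^2+Q^2\equiv4-AE^\theta,
\end{equation}
where $A=2(b_1^2+b_2^2)\geq0$ and $B=b_2^2-b_1^2$. We also claim that
\begin{equation}\label{transversal}
E'(0)=0\quad\Longrightarrow\quad P(0)=Q(0)=0.
\end{equation}
Indeed, let $E'(0)=0$ and evaluate at $r=0$. Differentiating \eqref{critical} gives $\gamma_j'\cos\gamma_j=0$, so $|\gamma_j'\sin\gamma_j|=|\gamma_j'|$. Since $\gamma_1'\sin\gamma_1+\gamma_2'\sin\gamma_2=E'=0$, we get $|\gamma_1'|=|\gamma_2'|$. Thus neither derivative is zero, and both cosines vanish.

\medskip
\noindent\emph{Case 1: $P(0)\neq0$.} Substitute $P=2-E$ and $Q\equiv BE^\theta/(2-E)$ into the second relation in \eqref{PQ}. After cancelling the constant $4$ and dividing by $E$, it becomes
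\begin{equation}\label{scalar}
E+AE^{\theta-1}+B^2\frac{E^{2\theta-1}}{(2-E)^2}\equiv4.
\end{equation}
In the variable $y=\log E$, the left side is
\begin{equation*}
\Psi(y)=e^y+Ae^{(\theta-1)y}+B^2e^{\ell(y)},\qquad\ell(y)=(2\theta-1)y-2\log|2-e^y|.
\end{equation*}
Since $\ell''=4e^y(2-e^y)^{-2}>0$, all three terms are convex and $\Psi''\geq e^y>0$. On the other hand, $y'(0)\neq0$ by \eqref{transversal}. So \eqref{scalar} says that $\Psi-4$ vanishes to order at least four at $y(0)$, a contradiction.

\medskip
\noindent\emph{Case 2: $P(0)=0$.} The first relation in \eqref{PQ} gives $B=0$, and hence $PQ\equiv0$. If $Q(0)\neq0$, then $P\equiv0$ and $E'(0)=0$, which contradicts \eqref{transversal}. So $Q(0)=0$, and both cosines vanish at $r=0$. Their derivatives there are $\pm\gamma_j'(0)$, and therefore $(P'(0),Q'(0))\neq(0,0)$. At $r=0$, the second relation in \eqref{PQ} gives $2^\theta A=4$, so that relation reads
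\begin{equation*}
P^2+Q^2\equiv4-4\Big(1-\frac P2\Big)^\theta=2\theta P+O(P^2).
\end{equation*}
As $P$ and $Q$ are $O(r)$, this forces $P=O(r^2)$. It follows that $Q'(0)\neq0$ and $Q^2\equiv2\theta P$. But then $Q^3\equiv2\theta PQ\equiv0$, which is impossible when $Q'(0)\neq0$.
\end{proof}

To pass from tameness to decay, we use van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein}. It states that if $k\geq2$, and $g$ is real and smooth with $|g^{(k)}|\geq m>0$ on a bounded interval $I$, then
\begin{equation}\label{vdc}
\Big|\int_Ie^{i\tau g(r)}dr\Big|\leq c_k(m\tau)^{-\frac1k},\qquad\tau>0,
\end{equation}
with $c_k$ depending only on $k$. The next lemma is the classical estimate for singularities of corank at most one (compare \cite{CI}). We include the proof, which amounts to completing a square.

\begin{lemma}\label{oscillatory}
Let $\Phi(\xi,\sigma)$ be real and smooth near $(\xi_0,\sigma_0)\in\R^2\times\R^n$, and let $\Phi(\cdot,\sigma_0)$ be tame at $\xi_0$. Then $(\xi_0,\sigma_0)$ has a neighborhood $W$ such that, for every $\zeta\in C_c^\infty(W)$,
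\begin{equation*}
\sup_\sigma\Big|\int_{\R^2}e^{i\tau\Phi(\xi,\sigma)}\zeta(\xi,\sigma)\,d\xi\Big|\leq C(\Phi,\zeta)\tau^{-\frac34},\qquad\tau\geq1.
\end{equation*}
\end{lemma}

\begin{proof}
If $\nabla_\xi\Phi(\xi_0,\sigma_0)\neq0$, one integration by parts gives $O(\tau^{-1})$. Suppose that the gradient vanishes. By (a), after a translation and a rotation we may assume that $\xi_0=0$ and $\partial_1^2\Phi(0,\sigma_0)\neq0$. The implicit function theorem gives a smooth $z=z(\xi_2,\sigma)$ with $z(0,\sigma_0)=0$ and $\partial_1\Phi(z,\xi_2,\sigma)=0$. Put $g(\xi_2,\sigma)=\Phi(z,\xi_2,\sigma)$. By Taylor's formula, $\Phi=g+(\xi_1-z)^2\beta(\xi,\sigma)$, where $\beta$ is smooth and $\beta(0,\sigma_0)\neq0$. With $y_1=(\xi_1-z)|\beta|^{\frac12}$ and $y_2=\xi_2$, the map $(\xi,\sigma)\mapsto(y,\sigma)$ is a local diffeomorphism, and
\begin{equation*}
\Phi=\pm y_1^2+g(y_2,\sigma).
\end{equation*}
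Along the curve $\gamma(r)=(z(r,\sigma_0),r)$ we have $\nabla_\xi\Phi(\gamma(r),\sigma_0)=(0,\partial_rg(r,\sigma_0))$. By (b), $\partial_r^kg(0,\sigma_0)\neq0$ for some $k\in\{2,3,4\}$. Choose a small open interval $I\ni0$ and a small open set $V\ni\sigma_0$ such that $|\partial_r^kg|$ has a positive lower bound on $I\times V$. Let $W$ be the preimage of $I^2\times V$ under the diffeomorphism.

In the new variables, the integral has an amplitude $a\in C_c^\infty(I^2\times V)$. After one integration by parts in each of $y_1$ and $y_2$, it equals
\begin{equation*}
\int_{I^2}\Big(\int_0^{y_1}e^{\pm i\tau r^2}dr\Big)\Big(\int_0^{y_2}e^{i\tau g(r,\sigma)}dr\Big)\,\partial_{y_1}\partial_{y_2}a(y,\sigma)\,dy.
\end{equation*}
By \eqref{vdc}, this is $O(\tau^{-\frac12-\frac1k})=O(\tau^{-\frac34})$, uniformly in $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The estimate is trivial for $|\tau|\leq1$, and by complex conjugation we may assume $\tau\geq1$. Write the phase as $\tau\Phi$, where
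\begin{equation*}
\Phi(\xi,\sigma)=v\cdot\xi-w_\delta(\xi),\qquad v=\frac x\tau,\qquad\sigma=(v,\delta).
\end{equation*}
The smooth function $\lambda_\delta(\xi)$ is positive for $(\xi,\delta)\in\operatorname{supp}\eta\times[0,1]$. Hence $w_\delta(\xi)$ is smooth in $(\xi,\delta)$ near this compact set. Let $L$ be the maximum of $1+|\nabla_\xi w_\delta|$ on it.

If $|v|\geq L$, then $|\nabla_\xi\Phi|\geq1$ on $\operatorname{supp}\eta$, while $D^2_\xi\Phi=-D^2w_\delta$ is uniformly bounded. One integration by parts bounds the integral by
\begin{equation*}
\tau^{-1}\big\|\operatorname{div}_\xi\big(\eta\,|\nabla_\xi\Phi|^{-2}\nabla_\xi\Phi\big)\big\|_1\lesssim\tau^{-1}.
\end{equation*}

For $|v|\leq L$, consider the compact set $\mathcal K=\operatorname{supp}\eta\times\{|v|\leq L\}\times[0,1]$. By Lemma \ref{tame}, Lemma \ref{oscillatory} applies at each of its points. Cover $\mathcal K$ by finitely many of the resulting neighborhoods $W_j$, and choose $\phi_j\in C_c^\infty(W_j)$ with $\sum_j\phi_j=1$ on $\mathcal K$. Applying Lemma \ref{oscillatory} with $\zeta=\eta\phi_j$ and summing over $j$ completes the proof.
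\end{proof}

\section{Conclusion and future work.}\label{conclusion}

The continuum limit of \cite{CA} has been reduced to one property of the dispersion relation: its Hessian never vanishes, and the group velocity is never constant up to $O(r^4)$ along a regular curve. The analysis in \cite{CA} also shows that the exponent $\frac34$ is sharp, and gives lower bounds for the best constants as $\alpha$ tends to $1$ or $2$. Those results play no part in the convergence theorem and are not reproved here.

The restriction $\alpha>\frac87$ enters only through the condition $q>\frac83$ in Lemma \ref{strichartz}. It would be interesting to know whether \eqref{error} remains true in the energy subcritical regime when $1<\alpha\leq\frac87$.

\begin{thebibliography}{99}

\bibitem{BG} V.~Borovyk and M.~Goldberg. The Klein--Gordon equation on $\Z^2$ and the quantum harmonic lattice. \emph{J. Math. Pures Appl.}, 107:667--696, 2017.

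\bibitem{CH} J.~Cheng and B.~Hua. Continuum limit of fourth-order Schr\"odinger equations on the lattice. arXiv:2501.11661, 2025.

\bibitem{CA} B.~Choi and A.~Aceves. Continuum limit of 2D fractional nonlinear Schr\"odinger equation. arXiv:2207.10161, 2022.

\bibitem{CI} J.-C.~Cuenin and I.~A.~Ikromov. Sharp time decay estimates for the discrete Klein--Gordon equation. \emph{Nonlinearity}, 34:7938--7962, 2021.

\bibitem{HS} Y.~Hong and Y.~Sire. On fractional Schr\"odinger equations in Sobolev spaces. \emph{Commun. Pure Appl. Anal.}, 14:2265--2282, 2015. arXiv:1501.01414.

\bibitem{HY1} Y.~Hong and C.~Yang. Uniform Strichartz estimates on the lattice. \emph{Discrete Contin. Dyn. Syst.}, 39:3239--3264, 2019.

\bibitem{HY2} Y.~Hong and C.~Yang. Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit. \emph{SIAM J. Math. Anal.}, 51:1297--1320, 2019.

\bibitem{IM} I.~A.~Ikromov and D.~M\"uller. Uniform estimates for the Fourier transform of surface carried measures in $\R^3$ and an application to Fourier restriction. \emph{J. Fourier Anal. Appl.}, 17:1292--1332, 2011.

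\bibitem{Kato} T.~Kato. On nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:113--129, 1987.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KLS} K.~Kirkpatrick, E.~Lenzmann, and G.~Staffilani. On the continuum limit for discrete NLS with long-range lattice interactions. \emph{Comm. Math. Phys.}, 317:563--591, 2013.

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{W} J.~Wang. Continuum limit of 3D fractional nonlinear Schr\"odinger equation. arXiv:2501.10737, 2025.

\end{thebibliography}
\end{document}
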